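# High-order discretizations of the Caputo derivative on graded meshes: stability from a root condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability theory of interpolation-based (L-type) discretizations of the Caputo derivative on graded meshes rests on sign properties of the coefficients, and has reached order $3-\alpha$. We prove a general principle that needs no sign properties: a root condition on the uniform-mesh symbol implies stability on all graded meshes, for sectorial operators in any Banach space. The condition is necessary, apart from borderline cases. We verify it for the L$k$ schemes for all $k\le6$ and all $\alpha\in(0,1)$. This gives pointwise-in-time error bounds of order $k+1-\alpha$, also in the maximum norm, and discrete maximal regularity with variable steps. For $k\ge7$, stability fails when $\alpha$ is close to $1$. The same method gives optimal-order pointwise-in-time error bounds for discontinuous Galerkin time stepping of every degree.

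## 1. Introduction

### 1.1 Setting

Fix $0<\alpha<1$ and let $K(t)=t^{-\alpha}/\Gamma(1-\alpha)$. Functions are extended by zero to $t<0$. If $h$ is piecewise $W^{1,1}$, then $dh$ is its distributional derivative, jumps included, and $|h|_{BV}$ is the total variation of $dh$. Put $\partial^\alpha h=K*dh$. We consider the subdiffusion problem
$$\partial^\alpha(u-u_0)+Au=f\quad\text{on }(0,T],\qquad u(0)=u_0. \tag{1.1}$$

For $0<\varphi<\pi/2$, let $\mathcal S(\varphi,M)$ be the class of closed operators $A$, not necessarily densely defined, on a complex Banach space $X$, such that
$$\|(\lambda-A)^{-1}\|\le M/|\lambda|\qquad\text{for }\varphi\le|\arg\lambda|\le\pi .$$
For example, a real symmetric uniformly elliptic operator $-\nabla\cdot(a\nabla)+c$, with bounded coefficients, $c\ge0$ and Dirichlet conditions, lies in such a class on $L^p(\Omega)$ for every $\varphi>0$ and $1\le p\le\infty$. See [17, Chapters 6–7]; the case $p=\infty$ follows by duality.

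For a mesh $0=t_0<\dots<t_N=T$ write
$$I_j=(t_{j-1},t_j],\quad \tau_j=|I_j|,\quad \rho_j=\tau_j/\tau_{j-1},\quad d_{nj}=t_n-t_{j-1},\quad \langle m\rangle=m+1 .$$
We always assume $\Lambda^{-1}\le\rho_j\le\Lambda$ for a fixed $\Lambda$. Constants in $\lesssim$ and $\simeq$ never depend on $N$, on indices, on $X$, or on the particular $A\in\mathcal S(\varphi,M)$.

A family of meshes is **$r$-graded**, $r\ge1$, if
$$\tau_j\simeq N^{-r}j^{r-1},\qquad |\log\rho_j|\lesssim 1/j .$$
This includes $t_j=T(j/N)^r$. It also includes the quasi-graded meshes of Kopteva [10]: there $\rho_j\ge1$ is nonincreasing, so $\rho_j^{\lfloor j/2\rfloor}\le\tau_j/\tau_{\lceil j/2\rceil}\lesssim1$.

Given nodal values $U_1,U_2,\dots$ and the value $0$ at $t_0$, an L-type operator is
$$(DU)_n=\partial^\alpha(\mathcal L_nU)(t_n),$$
where $\mathcal L_nU$ is a piecewise polynomial interpolant on $[0,t_n]$.

* The **L$k$ scheme** [2, 4] interpolates on $I_j$ at $t_{\max(0,j-k)},\dots,t_j$.
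* The **forward L2 scheme** [10, 15] interpolates on $I_j$, $j<n$, at $t_{j-1},t_j,t_{j+1}$, and on $I_n$ at $t_{\max(0,n-2)},\dots,t_n$. For this scheme we set $k=2$.

The discretization of (1.1) is
$$(D(U-u_0))_n+AU_n=f(t_n). \tag{1.2}$$

### 1.2 Previous results

Stynes, O'Riordan and Gracia [21] analysed the L1 scheme on graded meshes. Kopteva and Meng [11] obtained sharp pointwise-in-time bounds for the L1 and Alikhanov schemes by comparison principles.

Kopteva [10] reached order $3-\alpha$ in $L^2(\Omega)$ by factoring the forward L2 operator into two M-matrices. She left the maximum-norm estimate open [10, §6.1]. Quan and Wu [19] proved $H^1$ estimates for this scheme on more general meshes. In 2026, Kopteva and Wang [12] extended the factorization to the backward L2 scheme. Also in 2026, Quan, Wang, Wang and Yang [18] proved $L^2(\Omega)$ error bounds for the forward scheme when $0.86\le\rho_j\le1.16$.

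For $k\ge3$, the stability results I know of concern uniform meshes. Shi, Chen, Yan and Cao [20] analysed corrected L$k$ schemes, $k\le6$, on such meshes, and observed from plots that the stability angles grow as $\alpha$ decreases. The truncation error of L3 on graded meshes was estimated in [13]. Discrete maximal regularity on uniform meshes is due to Jin, Li and Zhou [9].

High order on graded meshes is available for methods of other kinds, built from the Laplace transform [5, 14]. Energy analyses of high-degree discontinuous Galerkin methods on graded meshes appear in [16, 23].

### 1.3 New results

Let $\vartheta_1,\dots,\vartheta_6$ be the $A(\vartheta)$-stability angles of the classical BDF methods. They are $90^\circ$, $90^\circ$ and approximately $86.03^\circ$, $73.35^\circ$, $51.84^\circ$, $17.84^\circ$ [7, Vol. II, §V.2].

**Theorem 1.** Let $D$ be the L$k$ operator with $1\le k\le6$, or the forward L2 operator. Let $\alpha\in(0,1)$, $\varphi<\vartheta_k$ and $A\in\mathcal S(\varphi,M)$.

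**(a) Stability.** On $r$-graded meshes, for any $r\ge1$, the solution of $(D+A)U=g$ satisfies
$$\|U_n\|\lesssim\sum_{j\le n}\tau_j\,d_{nj}^{\alpha-1}\|g_j\|. \tag{1.3}$$

**(b) Error.** Let $u\in C([0,T];X)\cap C^{k+1}((0,T];X)$ solve (1.1), with $\|u^{(l)}(t)\|\lesssim t^{a-l}$ for $l=1,k+1$ and some $a>0$. Put $\mu=k+1-\alpha$ and $\kappa=1+a-\alpha$. On $r$-graded meshes the solution of (1.2) satisfies
$$\|u(t_n)-U_n\|\lesssim\mathcal E_n:=\begin{cases}N^{-r\kappa}\,t_n^{\alpha-1},& r\kappa<\mu,\\ N^{-\mu}\,t_n^{\alpha-1}(1+\log n),& r\kappa=\mu,\\ N^{-\mu}\,t_n^{a-\mu/r},& r\kappa>\mu.\end{cases}$$

**(c) Maximal regularity.** Let $1<q<\infty$. Suppose that solutions of (1.1) with $u_0=0$ satisfy $\|Au\|_{L^q(0,T;X)}\le C_*\|f\|_{L^q(0,T;X)}$. There is $\varepsilon>0$ such that, for every $\nu$ and every mesh with $|\log\rho_j|\le\varepsilon$ for all but $\nu$ indices, the solution of $(D+A)U=g$ satisfies
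$$\sum_n\tau_n\big(\|(DU)_n\|^q+\|AU_n\|^q\big)\le C(\nu,C_*)\sum_n\tau_n\|g_n\|^q .$$

**(d) The restrictions on $k$ and $\varphi$ are necessary.** If $k\ge7$ and $\alpha$ is close enough to $1$, then (1.3) fails for L$k$ on every graded family, even for $A=0$. If $3\le k\le6$ and $\varphi>\vartheta_k$, then (a) fails for suitable $M$ when $\alpha$ is close enough to $1$.

For the typical singularity $a=\alpha$, part (b) gives order $k+1-\alpha$ at positive times when $r>k+1-\alpha$, and uniformly in time when $r\ge(k+1-\alpha)/\alpha$. For the forward L2 scheme, $X=L^2(\Omega)$ gives the bound of [10], and $X=L^\infty(\Omega)$ gives its maximum-norm version. A fully discrete maximum-norm bound is in §4.4.

Next, let $\Pi$ be the $L^2$ projection in time onto discontinuous piecewise polynomials of degree at most $p$. The **discontinuous Galerkin (DG) method** seeks such a piecewise polynomial $U$ with
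$$\Pi\partial^\alpha(U-u_0)+AU=\Pi f .$$

**Theorem 2.** Let $p\ge0$, $\alpha\in(0,1)$, $\varphi<\pi/2$ and $A\in\mathcal S(\varphi,M)$. Parts (a) and (c) of Theorem 1 hold for $D=\Pi\partial^\alpha$, with $U_n,g_n$ denoting restrictions to $I_n$. Suppose that $u$ solves (1.1), that $Au\in L^1(0,T;X)$, and that $\|u^{(l)}(t)\|\lesssim t^{a-l}$ for $l=1,p+1$ and some $a>0$. Then on $r$-graded meshes, for every $r\ge1$,
$$\sup_{t\in I_n}\|u(t)-U(t)\|\lesssim N^{-(p+1)}\,t_n^{\,a-(p+1)/r}.$$

Thus DG has the full order $p+1$ at positive times even on a uniform mesh, and uniformly in time when $r\ge(p+1)/a$.

Both theorems rest on Theorem 3 below. Its proof uses the exact solution operator, projected onto the mesh, as an approximate inverse of the scheme. The remainder is not small. However, it decays away from the diagonal and is locally almost Toeplitz, so it can be inverted locally by Wiener's lemma. This combines classical ideas: Levi's parametrix method, freezing of coefficients as for variable-step multistep methods [3], and inversion of matrices with off-diagonal decay [8].

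The number $\varepsilon$ is not computed, and constants are not tracked as $\alpha\to1$. In particular, the explicit step-ratio ranges of [18, 19] are not recovered.

## 2. The transfer principle

Fix $s\ge1$. Let $V$ be the space of $X$-valued discontinuous piecewise polynomials of degree less than $s$, and let $\Pi$ be the $L^2$ projection onto $V$. We identify $U|_{I_n}$ with its coefficient vector $U_n\in X^s$ in the Legendre basis that is orthonormal for $dt/\tau_n$. For L-type schemes $s=1$, and regarding nodal values as a step function is only bookkeeping. Identity operators are written $1$.

Put $\Sigma=\{|\arg\lambda|\le\varphi\}\cup\{0\}$ and
$$[v]_i=\tau_i^\alpha\int_{I_i}(t_i-t)^{-\alpha}\|v'(t)\|\,dt\ \ge\ \int_{I_i}\|v'\| .$$

A *scheme* assigns to each mesh a block lower triangular matrix $D=(D_{nj})$, with $D_{nj}\in\mathbb C^{s\times s}$. It is **admissible** if the following three conditions hold.

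**(H1) Size and consistency.** We have $|D_{nj}|\lesssim\tau_jd_{nj}^{-1-\alpha}$. If $v$ is continuous, $v(0)=0$, and $v$ is $C^1$ on each $I_i$ with integrable derivative, then
$$\|(D\Pi v-\Pi\partial^\alpha v)_n\|\lesssim\sum_{i\le n}\tau_id_{ni}^{-1-\alpha}[v]_i+\operatorname{osc}_{I_n}\partial^\alpha v .$$

**(H2) Continuity in the mesh.** For each $m\ge0$ there are a matrix $\delta_m$ and an integer $L_m\ge m$ such that $\tau_n^\alpha D_{n,n-m}\to\delta_m$ as $\max_{n-L_m<i\le n}|\log\rho_i|\to0$, uniformly over meshes and $n>L_m$.

**(H3) Solvability.** We have $|(\tau_n^\alpha D_{nn}+\lambda)^{-1}|\lesssim(1+|\lambda|)^{-1}$ for $\lambda\in\Sigma$.

By (H3) and triangularization of $D_{nn}$, the operator $D+A$ is invertible. By (H1) and (H2), $|\delta_m|\lesssim\langle m\rangle^{-1-\alpha}$. Hence the *symbol* $\delta(\zeta)=\sum_m\delta_m\zeta^m$ is continuous on $|\zeta|\le1$.

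**Root condition.** We have $\det(\delta(\zeta)+\lambda)\ne0$ whenever $|\zeta|\le1$, $\lambda\in\Sigma$ and $(\zeta,\lambda)\ne(1,0)$. Moreover, $\lambda=0$ is a simple zero of $\det(\delta(1)+\lambda)$.

Call a mesh **$(\varepsilon,\nu)$-slow** if $|\log\rho_j|\le\varepsilon$ for all but at most $\nu$ indices. We also use the condition
$$\tau_i\le\Lambda\, d_{nj}/\langle n-j\rangle\qquad(j\le i\le n). \tag{M}$$
Graded meshes are $(\varepsilon,C/\varepsilon)$-slow for every $\varepsilon>0$. They satisfy (M), after enlarging $\Lambda$, because $\tau_i\lesssim\tau_n$ for $i\le n$ and $\tau_i\simeq\tau_n$ for $n/2\le i\le n$.

Let $E$ be the kernel for which $u=E*f$ solves (1.1) with $u_0=0$. Put $\sigma=\frac12\min(\alpha,1-\alpha)$.

**Theorem 3.** Let $D$ be admissible and satisfy the root condition, and let $A\in\mathcal S(\varphi,M)$. Then
$$(D+A)^{-1}g=\Pi\,(E*Sg),\qquad g\in V,$$
where $S$ is block lower triangular and has the following properties.

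(a) For $1<q<\infty$ there is $\varepsilon>0$ such that $\|Sg\|_{L^q(0,T;X)}\le C\|g\|_{L^q(0,T;X)}$ on $(\varepsilon,\nu)$-slow meshes.

(b) There is $\varepsilon>0$ such that, on $(\varepsilon,\nu)$-slow meshes satisfying (M),
$$\|S_{nj}\|\le C\frac{\tau_j}{d_{nj}}\langle n-j\rangle^{-\sigma},\qquad \|((D+A)^{-1})_{nj}\|\le C\tau_jd_{nj}^{\alpha-1}.$$

Here $\varepsilon$ depends only on the scheme and on $\alpha,\varphi,M,\Lambda,q$. The constant $C$ depends also on $\nu$.

(c) Conversely, suppose that $D$ is admissible and $\det(\delta(\zeta)+\lambda)=0$ for some $|\zeta|<1$ and $\lambda\in\Sigma$. Then (1.3) fails on every graded family for the scalars $A=\lambda\tau_N^{-\alpha}$, as $N\to\infty$.

Since $\varepsilon$ does not depend on $\nu$, parts (a) and (b) apply to all graded meshes.

## 3. Proof of Theorem 3

### 3.1 The approximate inverse

We have
$$E(t)=\frac1{2\pi i}\int_\Gamma e^{zt}(z^\alpha+A)^{-1}dz,\qquad F(t):=(K*E)(t)=\frac1{2\pi i}\int_\Gamma e^{zt}z^{\alpha-1}(z^\alpha+A)^{-1}dz .$$
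Here $\Gamma$ consists of the rays $\arg z=\pm(\pi-\varphi)$, joined by an arc of radius $1/t$ to the right of the origin. The resolvent bound gives
$$\|E^{(l)}(t)\|\lesssim t^{\alpha-1-l},\qquad\|F^{(l)}(t)\|\lesssim t^{-l}. \tag{3.1}$$

Write $|h|_n=\tau_n^{-1}\int_{I_n}\|h\|$, so that $\|(\Pi h)_n\|\lesssim|h|_n$.

**Lemma 4.** Suppose $\|H^{(l)}(t)\|\lesssim t^{\gamma-l}$ for $0\le l\le s+1$, where $\gamma>-1$. Let $h$ vanish outside $I_j$, let $n\ge j$, and put $d=d_{nj}$. Then

1. $|H*h|_n\lesssim\tau_jd^{\gamma}|h|_j$;
2. $|H*dh|_n\lesssim\tau_jd^{\gamma-1}|h|_{BV}$;
3. $|(1-\Pi)(H*dh)|_n\lesssim\tau_jd^{\gamma-1}(\tau_n/d)^s|h|_{BV}$.

If $\Pi h=0$, the first two bounds gain a factor $(\tau_j/d)^s$.

*Proof.* If $n\le j+1$, then $d\simeq\tau_j\simeq\tau_n$, and everything follows from $\int_0^d\|H\|\lesssim d^{\gamma+1}$. Otherwise $t-t'\simeq d$ for $t\in I_n$ and $t'\in I_j$, and $H*dh=H'*h$ on $I_n$. This gives 1 and 2. For 3, subtract from the kernel its Taylor polynomial of degree $s-1$ in $t$. For the last claim, do the same in $t'$. ∎

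Let $g\in V$ and $v=E*g$. Then $v$ is continuous, $v(0)=0$, and
$$v'=E*dg,\qquad\partial^\alpha v=F*dg,\qquad Av=g-F*dg .$$
These identities follow from the contour integrals by writing $g$ as a sum of truncated powers $(t-t_j)_+^l\,x$, $x\in X$. Define
$$Pg=\Pi(E*g),\qquad Qg=\Pi(F*dg).$$
Since $A$ is closed, $AP=1-Q$. Therefore
$$(D+A)P=1+R,\qquad R=DP-Q,\qquad Rg=D\Pi v-\Pi\partial^\alpha v. \tag{3.2}$$

Introduce the nonnegative lower triangular matrices
$$\mathsf A^{(\gamma)}_{nj}=\frac{\tau_j}{d_{nj}}\Big(\frac{\tau_n}{d_{nj}}\Big)^{\gamma},\quad \mathsf B^{(\gamma)}_{nj}=\Big(\frac{\tau_j}{d_{nj}}\Big)^{1+\gamma},\quad \mathsf C_{nj}=\frac{\tau_j}{d_{nj}}\langle n-j\rangle^{-\sigma},\quad \mathsf J_{nj}=\tau_jd_{nj}^{\alpha-1}.$$
Lemma 4 gives $\|P_{nj}\|\lesssim\mathsf J_{nj}$.

To estimate $R$, let $g$ vanish outside $I_j$, with $\|g_j\|=1$. On $I_i$ with $i\in\{j,j+1\}$, (3.1) gives $\|v'(t)\|\lesssim(t-t_{i-1})^{\alpha-1}$ and $\|\partial^\alpha v\|\lesssim1$. On $I_i$ with $i\ge j+2$,
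$$\|v'\|=\|E'*g\|\lesssim\tau_jd_{ij}^{\alpha-2},\qquad\|(\partial^\alpha v)'\|=\|F''*g\|\lesssim\tau_jd_{ij}^{-2}.$$
Hence $[v]_i\lesssim\tau_i\tau_jd_{ij}^{\alpha-2}$ and $\operatorname{osc}_{I_n}\partial^\alpha v\lesssim\tau_n\tau_jd_{nj}^{-2}$. By (H1),
$$\|R_{nj}\|\lesssim\sum_{i=j}^n\tau_id_{ni}^{-1-\alpha}\,\tau_i\tau_jd_{ij}^{\alpha-2}=(\mathsf B^{(\alpha)}\mathsf A^{(1-\alpha)})_{nj}\le(\mathsf B^{(2\sigma)}\mathsf A^{(2\sigma)})_{nj}.$$
The oscillation has been absorbed into the term $i=n$.

Suppose that $n-j\ge L\ge1$ and $|\log\rho_l|\le1/L$ for $j<l\le n$. For each $i$ in the sum, either $n-i\ge L/2$ or $i-j\ge L/2$. So either $\tau_i/d_{ni}\lesssim1/L$ or $\tau_i/d_{ij}\lesssim1/L$. With $\mathsf T=C\,\mathsf B^{(\sigma)}\mathsf A^{(\sigma)}$ we obtain
$$\begin{aligned}&\|R_{nj}\|\le\mathsf T_{nj}&&\text{always},\\ &\|R_{nj}\|\le L^{-\sigma}\mathsf T_{nj}&&\text{if }n-j\ge L\text{ and }\max_{j<l\le n}|\log\rho_l|\le1/L.\end{aligned} \tag{3.3}$$

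**Lemma 5.** Under (M), the following hold entrywise:
$$\mathsf A^{(\sigma)},\mathsf B^{(\sigma)}\lesssim\mathsf C,\qquad\mathsf C^2\lesssim\mathsf C,\qquad\mathsf J\mathsf C\lesssim\mathsf J.$$
In particular, $\mathsf T\lesssim\mathsf C$.

*Proof.* The first claim is immediate. Since $d_{nj}\le d_{ni}+d_{ij}$,
$$(\mathsf C^2)_{nj}\le\frac{\tau_j}{d_{nj}}\sum_{i=j}^n\Big(\frac{\tau_i}{d_{ni}}+\frac{\tau_i}{d_{ij}}\Big)\langle n-i\rangle^{-\sigma}\langle i-j\rangle^{-\sigma}\lesssim\frac{\tau_j}{d_{nj}}\sum_{m=0}^{n-j}\langle m\rangle^{-1-\sigma}\langle n-j-m\rangle^{-\sigma}.$$
Splitting at $m=(n-j)/2$ bounds the last sum by $C\langle n-j\rangle^{-\sigma}$.

In $\sum_i\mathsf J_{ni}\mathsf C_{ij}$, the terms with $d_{ni}\ge d_{nj}/2$ contribute at most $C\mathsf J_{nj}\sum_i\langle i-j\rangle^{-1-\sigma}$. The other terms have $d_{ij}\ge d_{nj}/2$. They contribute at most $2\tau_jd_{nj}^{-1}\sum_{i=j}^n\tau_id_{ni}^{\alpha-1}\le2\mathsf J_{nj}/\alpha$. ∎

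### 3.2 The uniform mesh

On the mesh $t_j=j$, with an operator $B$ in place of $A$, the matrices $P$ and $Q$ are block Toeplitz. Denote their entries by $\hat P_m(B)$ and $\hat Q_m(B)$, $m\ge0$. With $*$ now denoting convolution of sequences, put
$$\hat R(B)=\delta*\hat P(B)-\hat Q(B).$$

We first take $B=\lambda\in\Sigma$ to be a scalar. Then $\hat Q=1-\lambda\hat P$, so
$$1+\hat R(\lambda)=(\delta+\lambda)*\hat P(\lambda). \tag{3.4}$$
On $\Gamma$ we have $|z^\alpha+\lambda|\simeq|z|^\alpha+|\lambda|$. Thus (3.1) holds uniformly in $\lambda\in\Sigma$, and the contour integrals also give
$$|E_\lambda-E_0|\lesssim|\lambda|t^{2\alpha-1},\qquad|F_\lambda|\lesssim|\lambda|^{-1}t^{-\alpha},\qquad|E_\lambda|\lesssim|\lambda|^{-2}t^{-1-\alpha}. \tag{3.5}$$
For the last bound, subtract the constant $\lambda^{-1}$ from $(z^\alpha+\lambda)^{-1}$. In particular, $E_\lambda\in L^1(0,\infty)$ when $\lambda\ne0$.

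Let $\psi$ be the column of the first $s$ orthonormal Legendre polynomials on $(0,1)$, extended by zero. Put $b(\xi)=\int\psi(t)e^{i\xi t}dt$. Then $|b(\xi)|\lesssim(1+|\xi|)^{-1}$, and Parseval's identity gives
$$\sum_{\xi\in\theta+2\pi\mathbb Z}b(\xi)b(\xi)^*=1. \tag{3.6}$$
Also $b(0)=e_1$, and $b(2\pi m)\perp e_1$ for $m\ne0$.

Suppose a causal convolution operator maps $\psi$ into $L^1$ and has Fourier multiplier $\chi(\xi)=O(1+|\xi|^\alpha)$. Then its Galerkin matrix on the unit mesh has summable entries, and its symbol at $\zeta=e^{-i\theta}$ is
$$\sum_{\xi\in\theta+2\pi\mathbb Z}\chi(\xi)\,b(\xi)b(\xi)^* . \tag{3.7}$$
Indeed, this series converges uniformly, and by Fourier inversion its Fourier coefficients are the matrix entries.

Below, $\operatorname{Re}$ of a matrix means its Hermitian part.

**Lemma 6.** For $\lambda\in\Sigma\setminus\{0\}$ and $|\zeta|\le1$, the symbol $\hat P(\zeta;\lambda)=\sum_m\hat P_m(\lambda)\zeta^m$ satisfies
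$$\operatorname{Re}\hat P(\zeta;\lambda)\ge c\,(1+|\lambda|)^{-1},\qquad c>0.$$
Moreover, $\lambda\det\hat P(1;\lambda)$ has a nonzero limit as $\lambda\to0$.

*Proof.* Apply (3.7) with $\chi(\xi)=((i\xi)^\alpha+\lambda)^{-1}$. Both $(i\xi)^\alpha$ and $\lambda$ lie in the sector of half-angle $\max(\alpha\pi/2,\varphi)<\pi/2$. Hence $\operatorname{Re}\chi(\xi)\gtrsim(|\xi|^\alpha+|\lambda|)^{-1}$. For a fixed large $\Xi$, the terms of (3.6) with $|\xi|\le\Xi$ sum to at least $\frac12$. This proves the lower bound on $|\zeta|=1$, and the Poisson integral extends it to the disc.

At $\theta=0$ the sum is block diagonal, of the form $\lambda^{-1}\oplus P'(\lambda)$. The second block is absent if $s=1$. Otherwise it converges as $\lambda\to0$, and by (3.6) its limit has positive definite real part. ∎

**Lemma 7.** There is a summable sequence $(a_m)$ such that, for every $B\in\mathcal S(\varphi,M)$, the sequence $1+\hat R(B)$ has a convolution inverse $\hat S(B)$ with $\|\hat S_m(B)\|\le a_m$. Also, $\|(1+R_{nn})^{-1}\|\lesssim1$ on every mesh.

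*Proof.* **Scalars.** Work in the convolution algebra $\mathcal W=\ell^1(\mathbb N_0;\mathbb C^{s\times s})$. By (H2), $\hat R_m(\lambda)$ equals $R_{n,n-m}$ on the unit mesh for large $n$. So (3.3) and Lemma 5 give
$$|\hat R_m(\lambda)|\lesssim\langle m\rangle^{-1-\sigma}. \tag{3.8}$$
From (3.5), $\hat Q=1-\lambda\hat P$ and $\delta\in\mathcal W$, we get
$$|\hat R_m(\lambda)-\hat R_m(0)|\lesssim|\lambda|\langle m\rangle\quad(|\lambda|\le1),\qquad|\hat R_m(\lambda)|\lesssim|\lambda|^{-1}\quad(|\lambda|\ge1).$$
Taking geometric means with (3.8) yields, in these two ranges respectively,
$$\|\hat R(\lambda)-\hat R(0)\|_{\mathcal W}\lesssim|\lambda|^{\sigma/3},\qquad\|\hat R(\lambda)\|_{\mathcal W}\lesssim|\lambda|^{-\sigma/3}. \tag{3.9}$$
By (3.8) and (3.9), $\hat R$ is continuous from the compact set $\Sigma\cup\{\infty\}$ to $\mathcal W$.

We claim that $\det(1+\hat R(\zeta;\lambda))\ne0$ for all $|\zeta|\le1$ and $\lambda\in\Sigma$. For $\lambda\ne0$ this follows from (3.4), Lemma 6 and the root condition. For $\lambda=0$ and $\zeta\ne1$, let $\lambda\to0$ in
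$$|\det(1+\hat R(\zeta;\lambda))|\gtrsim|\det(\delta(\zeta)+\lambda)|.$$
For $(\zeta,\lambda)=(1,0)$, let $\lambda\to0$ in
$$\det(1+\hat R(1;\lambda))=\frac{\det(\delta(1)+\lambda)}{\lambda}\cdot\lambda\det\hat P(1;\lambda).$$
Both factors have nonzero limits, which proves the claim.

Wiener's lemma says that an absolutely convergent power series with no zeros in the closed disc has an absolutely convergent reciprocal. With Cramer's rule, it shows that $\hat S(\lambda)=(1+\hat R(\lambda))^{-1}$ exists in $\mathcal W$. Inversion is locally Lipschitz. Hence $\hat S$ is continuous and bounded, and $\hat S-1$ satisfies (3.9). Its entries are holomorphic in the interior of $\Sigma$.

**Operators.** By a Neumann series, the resolvent bound for $B$ extends, with a uniform constant, to $|\arg\lambda|\ge\varphi_1$ for some $\varphi_1=\varphi_1(\varphi,M)\in(0,\varphi)$. Consider bounded holomorphic functions $f$ in the interior of $\Sigma$ that approach limits at $0$ and $\infty$ at a power rate. Put
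$$\tilde f(\lambda)=f(\lambda)-f(\infty)-\frac{f(0)-f(\infty)}{1+\lambda},$$
$$f(B)=f(\infty)+(f(0)-f(\infty))(1+B)^{-1}+\frac1{2\pi i}\int_{|\arg\lambda|=\varphi_1}\tilde f(\lambda)(\lambda-B)^{-1}d\lambda .$$
This is the elementary functional calculus for sectorial operators. It is a unital algebra homomorphism and reproduces resolvents [6, §2.3]. Clearly
$$\|f(B)\|\lesssim|f(0)|+|f(\infty)|+\int_{|\arg\lambda|=\varphi_1}|\tilde f(\lambda)|\,\frac{|d\lambda|}{|\lambda|}. \tag{3.10}$$

The entries of $\hat P_m(\lambda)$ and $\hat Q_m(\lambda)$ are finite linear combinations of integrals $\int_\Gamma e^{zt}z^{\gamma}(z^\alpha+\lambda)^{-1}dz$ with $t\ge1$. By Fubini's theorem, the calculus sends them to the entries of $\hat P_m(B)$ and $\hat Q_m(B)$. It therefore sends $\hat S(\lambda)$ to a convolution inverse of $1+\hat R(B)$.

Let $a_m$ be the bound (3.10) for $f=\hat S_m$. Since $\hat S-1$ satisfies (3.9), we have $\sum_ma_m<\infty$.

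**Diagonal blocks.** By scaling, $1+R_{nn}=f(\tau_n^\alpha A)$ with $f(\lambda)=(\tau_n^\alpha D_{nn}+\lambda)\hat P_0(\lambda)$. Condition (H3) and Lemma 6 at $\zeta=0$ give $|f(\lambda)^{-1}|\lesssim1$. As above, $f(\lambda)-f(0)=O(|\lambda|)$ at $0$ and $f(\lambda)-1=O(|\lambda|^{-1})$ at $\infty$, uniformly in the mesh. Now apply (3.10) to $f^{-1}$. ∎

In particular, $S=(1+R)^{-1}$ exists, and (3.2) gives $(D+A)^{-1}=PS$. It remains to estimate $S$.

### 3.3 Localization

**Lemma 8.** Given $L$ and $\eta>0$, there are $L'\ge L$ and $\varepsilon>0$ with the following property. If $n>L'$ and $|\log\rho_l|\le\varepsilon$ for $n-L'<l\le n$, then
$$\|R_{ij}-\hat R_{i-j}(\tau_n^\alpha A)\|\le\eta\qquad(n-L<j\le i\le n).$$

*Proof.* Translate and rescale time so that $I_n=(0,1]$. This replaces $A$ by $\tau_n^\alpha A\in\mathcal S(\varphi,M)$, $D$ by $\tau_n^\alpha D$, and $P$ by $\tau_n^{-\alpha}P$. It leaves $Q$ and
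$$R_{ij}=\sum_{l=j}^iD_{il}P_{lj}-Q_{ij}$$
unchanged. As $\varepsilon\to0$, the nodes involved tend to integers, and the rescaled $D_{il}$ tend to $\delta_{i-l}$ by (H2).

The entries of $P_{lj}$ and $Q_{ij}$ have the forms $\int E(x)w(x)\,dx$ and $\int F(x)w(x)\,dx$. Here $w$ is the scalar correlation of a basis function with another basis function, or with its distributional derivative. These functions $w$ do not depend on $A$. They are uniformly bounded, have uniformly bounded support, and converge almost everywhere as the nodes converge. By (3.1) and dominated convergence, the entries converge uniformly in $A$. ∎

**Lemma 9.** Given $C_0$, there is $\varepsilon>0$ with the following property. Let $1\le q\le\infty$, let $\omega_l,\dots,\omega_N$ be positive weights, and give sequences indexed by $n\ge l$ the norm
$$\|x\|_\omega=\big\|(\|x_n\|/\omega_n)_n\big\|_{\ell^q}.$$
Suppose that the matrix $\mathsf T$ in (3.3) has norm at most $C_0$ on this space. Suppose also that at most $\nu$ indices $j$ satisfy $|\log\rho_j|>\varepsilon$ or $|\log(\omega_j/\omega_{j-1})|>\varepsilon$. Then $\|(1+R)^{-1}\|_\omega\le C(C_0,\nu)$.

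*Proof.* Put $\bar a=\sum_ma_m$. Choose first an even $L$, and then $\eta>0$, so that
$$e\Big(L\eta\bar a+C_0\sum_{m\ge L/2}a_m+C_0\bar a\,(L/2)^{-\sigma}\Big)\le\frac12. \tag{3.11}$$
Take $L'$ and $\varepsilon\le1/L$ from Lemma 8.

Call $n$ *good* if $n>L'$ and none of the $\nu$ exceptional indices lies in $(n-L',n]$. Partition $\{l,\dots,N\}$ into maximal intervals of good indices and single bad indices. There are at most $(\nu+1)(L'+1)$ parts. The matrix $1+R$ is block triangular for this partition, and $\|R\|_\omega\le C_0$. By forward substitution, it suffices to bound the inverse of each diagonal block. Lemma 7 does this for single indices.

Now restrict all matrices to one interval of good indices. Define
$$W_{ni}=\hat S_{n-i}(\tau_n^\alpha A)\quad\text{for }0\le n-i<L,$$
and $W_{ni}=0$ otherwise. Within this band $\omega_i/\omega_n\le e$, so $\|W\|_\omega\le e\bar a$. Put $Z=W(1+R)-1$.

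If $n-j<L$, the identity $\hat S*(1+\hat R)=1$ and Lemma 8 give
$$\|Z_{nj}\|=\Big\|\sum_{i=j}^nW_{ni}\big(R_{ij}-\hat R_{i-j}(\tau_n^\alpha A)\big)\Big\|\le\eta\bar a .$$
If $n-j\ge L$, then $Z_{nj}=\sum_iW_{ni}R_{ij}$, and every term has $n-i\ge L/2$ or $i-j\ge L/2$. Apply the first line of (3.3) to terms of the first kind, and the second line to the others.

These three contributions bound $\|Z\|_\omega$ by the left side of (3.11). Thus, on this interval, $(1+R)^{-1}=(1+Z)^{-1}W$ has norm at most $2e\bar a$. ∎

### 3.4 Completion of the proof

**(a)** Take $l=1$ and $\omega_n=\tau_n^{-1/q}$, so that $\|\cdot\|_\omega$ is equivalent to the $L^q$ norm. For $t\in I_n$ and $t'\in I_j$, $j\le n$, we have $d_{nj}\ge\frac12(\tau_n+|t-t'|)$. So for a nonnegative step function $x$,
$$(\mathsf A^{(\sigma)}x)_n\lesssim\int\frac{\tau_n^\sigma\,x(t')}{(\tau_n+|t-t'|)^{1+\sigma}}\,dt'\lesssim(\mathcal Mx)(t),$$
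where $\mathcal M$ is the Hardy–Littlewood maximal operator. The same argument bounds the adjoint of $\mathsf B^{(\sigma)}$, taken for the pairing $\sum_n\tau_nx_ny_n$, by $\mathcal M$. Since $\mathcal M$ is bounded on $L^q$ and on its dual, $\mathsf T$ is bounded on $L^q$. Lemma 9 applies.

**(b)** Fix $l$, and take $q=\infty$ and $\omega_n=\mathsf C_{nl}$. By Lemma 5, $\mathsf T$ is bounded on this space, uniformly in $l$. By (M),
$$|\log(\omega_n/\omega_{n-1})|\lesssim1/(n-l),$$
so the weights add only $O(1/\varepsilon)$ exceptional indices. Apply Lemma 9 to data supported at the index $l$, where $\omega_l=1$. This gives $\|S_{nl}\|\lesssim\mathsf C_{nl}$. Consequently $\|(PS)_{nl}\|\lesssim(\mathsf J\mathsf C)_{nl}\lesssim\mathsf J_{nl}$.

**(c)** Let $A=\lambda\tau_N^{-\alpha}$. By (H2) and (H3), for fixed $m$ the matrix $\tau_N^{-\alpha}((D+A)^{-1})_{N,N-m}$ converges, as $N\to\infty$, to the $m$-th Taylor coefficient of $(\delta(\zeta)+\lambda)^{-1}$. If (1.3) held, these coefficients would be bounded in $m$. Their series would then invert $\delta(\zeta)+\lambda$ throughout $|\zeta|<1$, a contradiction. ∎

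## 4. The L-type schemes

### 4.1 Admissibility

We show that L$k$, for every $k$, and forward L2 are admissible with $s=1$.

Let $h$ be continuous and piecewise $W^{1,1}$, with $h(0)=0$. Integration by parts on $(0,t_{n-1})$ gives
$$\partial^\alpha h(t_n)=\int_{I_n}K(t_n-t)h'(t)\,dt+K(\tau_n)h(t_{n-1})+\int_0^{t_{n-1}}K'(t_n-t)h(t)\,dt .$$
Hence
$$\|\partial^\alpha h(t_n)\|\lesssim\sum_{i\le n}\tau_id_{ni}^{-1-\alpha}\Big(\sup_{I_i}\|h\|+[h]_i\Big). \tag{4.1}$$

**(H1).** Bounded step ratios make the local interpolation uniformly stable. Applying (4.1) to the interpolant of a unit vector gives the size bound.

Next take $h=\mathcal L_n(\Pi v)-v$. Interpolation reproduces constants, so
$$\sup_{I_i}\|h\|+[h]_i\lesssim\sum_{|l-i|\le k,\ l\le n}[v]_l .$$
Thus (4.1) bounds $(D\Pi v)_n-\partial^\alpha v(t_n)$ as required. Finally, $\partial^\alpha v(t_n)$ differs from the mean of $\partial^\alpha v$ over $I_n$ by at most its oscillation.

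**(H2).** For $n>m+k+2$, the number $\tau_n^\alpha D_{n,n-m}$ is a fixed continuous function of the last $m+k+2$ step ratios.

**(H3).** The Lagrange basis function $\ell$ of the node $t_n$ increases from $0$ to $1$ on $I_n$. So $I_n$ contributes at least $K(\tau_n)$ to $D_{nn}$. For forward L2 there is one more contribution, $\int_{I_{n-1}}K'(t_n-t)\ell(t)\,dt$. It is nonnegative, because $K'<0$ and $\ell\le0$ there. Hence $\tau_n^\alpha D_{nn}\ge1/\Gamma(1-\alpha)$, which implies (H3).

### 4.2 The root condition

Put $w=1-\zeta$, and let $\beta_l=\sum_{j=1}^lw^j/j$ be the symbol of BDF$l$. For $l\le6$, the angle $\vartheta_l$ is the largest for which $|\arg\beta_l|\le\pi-\vartheta_l$ on $\{|\zeta|\le1,\ \zeta\ne1\}$.

**Proposition 10.** For L$k$ with $k\le6$, for forward L2, and for every $\alpha\in(0,1)$, we have $\delta(1)=0$ and
$$\delta(\zeta)\ne0,\qquad|\arg\delta(\zeta)|\le\pi-\vartheta_k\qquad(|\zeta|\le1,\ \zeta\ne1).$$
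Hence the root condition holds for every $\varphi<\vartheta_k$.

*Proof.* **Step 1: an integral formula.** On the unit mesh, put $U_{n-m}=\zeta^m$. By Newton's formula, the L$k$ interpolant at $t=t_n-m-x$, $0\le x\le1$, is
$$\zeta^m\Big(1-\sum_{j=1}^k\ell_j(x)w^j\Big),\qquad\ell_j(x)=\frac{x(1-x)(2-x)\cdots(j-1-x)}{j!}.$$
Therefore, for $|\zeta|<1$,
$$\delta(\zeta)=\sum_{m\ge0}\zeta^m\sum_{j=1}^kw^j\int_0^1K(m+x)\ell_j'(x)\,dx .$$
Insert $K(x)=c_\alpha\int_0^\infty e^{-zx}z^{\alpha-1}dz$, where $c_\alpha=\sin(\pi\alpha)/\pi$. With $y=e^{-z}$, this gives
$$\delta(\zeta)=c_\alpha\int_0^\infty\frac{\mathcal N}{1-y\zeta}\,z^{\alpha-1}dz,\qquad\mathcal N=\sum_{j=1}^km_j(z)w^j, \tag{4.2}$$
where
$$m_j(z)=\int_0^1e^{-zx}\ell_j'(x)\,dx=e^{-z}\ell_j(1)+z\int_0^1e^{-zx}\ell_j(x)\,dx>0 .$$
We have $m_j\lesssim\min(1,1/z)$ and $|w|\le2|1-y\zeta|$. By dominated convergence, (4.2) holds on the closed disc, and $\delta(1)=0$.

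Since $(j+1)\ell_{j+1}=(j-x)\ell_j\le j\ell_j$ on $[0,1]$, the sequence $jm_j$ is nonincreasing. Summation by parts gives
$$\mathcal N=\sum_{l=1}^kc_l\beta_l,\qquad c_l=lm_l-(l+1)m_{l+1}\ge0\ \ (l<k),\qquad c_k=km_k>0 .$$
Also, for $\zeta\ne1$,
$$\frac1{1-y\zeta}=\frac{(1-y)+y|w|^2/w}{|1-y\zeta|^2}.$$
Thus $\delta(\zeta)$ is a combination of the numbers $\beta_l$ and $\beta_l/w$, $l\le k$, with nonnegative coefficients. The coefficient of $\beta_k$ is positive.

**Step 2: the unit circle.** Let $|\zeta|=1$ and $\operatorname{Im}w>0$. Put $v=|w|^2=w+\bar w\in(0,4)$. Since $w^2=v(w-1)$, the numbers $p_j=\operatorname{Im}w^j/\operatorname{Im}w$ satisfy $p_{j+1}=v(p_j-p_{j-1})$. Thus $p_0=0$, $p_1=1$, and
$$p_2=v,\quad p_3=v^2-v,\quad p_4=v^3-2v^2,\quad p_5=v^4-3v^3+v^2,\quad p_6=v^5-4v^4+3v^3 .$$

For $Y_l=\operatorname{Im}\beta_l/\operatorname{Im}w=\sum_{j=1}^lp_j/j$ we find
$$\begin{aligned}&Y_1=1,\qquad2Y_2=2+v,\qquad6Y_3=6+v+2v^2,\qquad12Y_4=12+v(3v^2-2v+2),\\
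&60Y_5=12v^4-21v^3+2v^2+10v+60=3v(4v+1)(v-1)^2+(4-v)(4v+9)+24,\\
&60Y_6=10v^5-28v^4+9v^3+2v^2+10v+60=(v-2)^2(10v^3+12v^2+17v+15)+7v^2+2v .\end{aligned}$$

For $Z_l=\operatorname{Im}(\beta_l/w)/\operatorname{Im}w=\sum_{j=1}^lp_{j-1}/j$ we find
$$\begin{aligned}&Z_1=0,\qquad2Z_2=1,\qquad6Z_3=3+2v,\qquad12Z_4=6+v+3v^2,\\
&60Z_5=30+v(12v^2-9v+5),\\
&60Z_6=10v^4-18v^3+v^2+5v+30=9(v^2-v-1)^2+v^4+(10v^2-13v+21).\end{aligned}$$

The quadratics $3v^2-2v+2$, $12v^2-9v+5$ and $10v^2-13v+21$ have negative discriminants. Hence $Y_l>0$ and $Z_l\ge0$ for $l\le6$.

It follows that $0<\arg\beta_l\le\pi-\vartheta_l\le\pi-\vartheta_k$ for $l\le k$. Since $0<\arg w<\pi/2$ and $Z_l\ge0$, also $0\le\arg(\beta_l/w)\le\pi-\vartheta_k$. The cone $\{0\le\arg\le\pi-\vartheta_k\}$ is convex. So by Step 1 it contains $\delta(\zeta)$, and $\operatorname{Im}\delta(\zeta)>0$.

Conjugation handles $\operatorname{Im}w<0$. Finally, $\delta(-1)>0$ by (4.2).

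**Step 3: forward L2 on the unit circle.** For $m\ge1$, the quadratic term of the interpolant is now $-\zeta^{m-1}\ell_2(x)w^2$. So (4.2) holds with
$$\mathcal N=m_1w+m_2w^2(1+yw).$$
Let $|\zeta|=1$, $\zeta\ne1$. Using $2\operatorname{Re}w^2=v^2-2v$, $2\operatorname{Re}w^3=v^3-3v^2$ and $m_1\ge2m_2$, we get
$$\begin{aligned}2\operatorname{Re}\big[(1-y\bar\zeta)\mathcal N\big]&=v\Big((1+y)m_1+m_2\big[-2(1-y)+(1-3y+y^2)v+yv^2\big]\Big)\\&\ge v\,m_2\big[(1-y)^2v+y(v^2-v+4)\big]>0 .\end{aligned}$$
Hence $\operatorname{Re}\delta(\zeta)>0$.

**Step 4: the disc.** In all cases, the image of the unit circle misses the open sector $\{z\ne0:|\arg(-z)|<\vartheta_k\}$. This sector is connected and unbounded. By the argument principle, the image of the disc misses it too. An interior zero of $\delta$ would then contradict the open mapping theorem. ∎

### 4.3 Proof of Theorem 1

Part (a) is Theorem 3(b). Part (c) follows from Theorem 3(a), since $AU=\Pi A(E*Sg)$, $DU=g-AU$, and $\Pi$ is bounded on $L^q(0,T;X)$.

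**(b)** The error $e_n=u(t_n)-U_n$ satisfies $((D+A)e)_n=\partial^\alpha h(t_n)$, where $h=\mathcal L_n(u-u_0)-(u-u_0)$. We have
$$\sup_{I_j}\|h\|+[h]_j\lesssim t_j^{\,a}j^{-k-1}.$$
For $j\le k+1$ this follows from $\|u'\|\lesssim t^{a-1}$. For larger $j$ it is the standard interpolation estimate, because the stencil has $k+1$ nodes, all comparable to $t_j$.

By (4.1), the truncation error at $t_n$ is at most $C\sum_j\mathsf B^{(\alpha)}_{nj}\tau_j^{-\alpha}t_j^aj^{-k-1}$. Lemma 5 gives $\mathsf J\mathsf B^{(\alpha)}\lesssim\mathsf J\mathsf C\lesssim\mathsf J$. So part (a) yields
$$\|e_n\|\lesssim\sum_{j\le n}\Big(\frac{\tau_j}{d_{nj}}\Big)^{1-\alpha}t_j^{\,a}j^{-k-1}.$$
By (M), the terms with $j>n/2$ sum to $O(t_n^an^{-\mu})$. For $j\le n/2$, use $d_{nj}\simeq t_n$, $\tau_j\simeq t_j/j$ and $t_j\simeq(j/N)^r$. Both contributions are bounded by
$$C\,t_n^{\alpha-1}N^{-r\kappa}\sum_{j\le n}j^{r\kappa-\mu-1}\lesssim\mathcal E_n .$$

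**(d)** As $\alpha\to1$, we have $\int_0^1K(x)\ell_j'(x)\,dx\to\ell_j'(0)=1/j$, while $K\to0$ uniformly on $[1,\infty)$. By the series in Step 1, which is valid for every $k$, $\delta\to\beta_k$ locally uniformly in $|\zeta|<1$.

For $k\ge7$, the BDF symbol $\beta_k$ has a zero in $|\zeta|<1$ [7, Vol. I, Theorem III.3.4 and its proof]. By Hurwitz's theorem, so does $\delta$ when $\alpha$ is near $1$. Apply Theorem 3(c) with $\lambda=0$.

If $k\le6$ and $\varphi>\vartheta_k$, then $-\beta_k$ lies in the interior of $\Sigma$ at some $|\zeta_0|<1$. So does $\lambda=-\delta(\zeta_0)$ when $\alpha$ is near $1$. All positive multiples of $\lambda$ lie in one class $\mathcal S(\varphi,M)$. Apply Theorem 3(c) again. ∎

### 4.4 A fully discrete maximum-norm bound

Let $\Omega\subset\mathbb R^2$ be bounded, smooth and convex, and let $A=-\Delta$ with Dirichlet conditions. Let $S_h$ be the piecewise linear finite element space on a quasi-uniform triangulation. Write $A_h$, $P_h$ and $R_h$ for the discrete operator, the $L^2$ projection and the Ritz projection. We use three known facts:

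* On $(S_h,\|\cdot\|_\infty)$, we have $A_h\in\mathcal S(\varphi,M)$ for every $\varphi>0$, with $M$ independent of $h$ [1].
* $P_h$ is uniformly bounded in the maximum norm [22, Chapter 6].
* $\|R_hv-v\|_\infty\lesssim h^2|\log h|\,\|v\|_{W^{2,\infty}}$ when $v$ vanishes on $\partial\Omega$ [22, Chapter 1].

**Corollary 11.** Assume the hypotheses of Theorem 1(b) with $X=L^\infty(\Omega)$. Assume also that $\|u^{(l)}(t)\|_{W^{2,\infty}}\lesssim1+t^{\alpha-l}$ for $l=0,1$. Let $U_n\in S_h$ solve (1.2) with $A,f,u_0$ replaced by $A_h,P_hf,R_hu_0$. Then
$$\|u(t_n)-U_n\|_{L^\infty(\Omega)}\lesssim\mathcal E_n+h^2|\log h| .$$

*Proof.* Put $\chi=R_hu-u$ and $\theta_n=R_hu(t_n)-U_n$. Since $A_hR_h=P_hA$, the sequence $(D+A_h)\theta$ equals $P_h$ applied to the sum of the temporal truncation error and $D(\chi-\chi(0))$.

We have $\|\chi'(t)\|_\infty\lesssim h^2|\log h|\,t^{\alpha-1}$. By local stability of interpolation, the derivative of $\mathcal L_n(\chi-\chi(0))$ obeys the same bound. So $\|(D(\chi-\chi(0)))_n\|_\infty\lesssim h^2|\log h|$. Now apply (1.3) to $A_h$, treat the truncation error as in §4.3, and add $\|\chi(t_n)\|_\infty$. ∎

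This is the form of bound suggested, for $k=2$, by the experiments in [10, §6.1].

## 5. Proof of Theorem 2

Let $s=p+1$ and $D=\Pi\partial^\alpha$ on $V$.

**Admissibility and the root condition.** The size bound in (H1) is Lemma 4 with $H=K$. The same lemma gives consistency, because
$$D\Pi v-\Pi\partial^\alpha v=\Pi\partial^\alpha(\Pi v-v),\qquad|(\Pi v-v)1_{I_i}|_{BV}\lesssim[v]_i .$$
Condition (H2) holds because $\tau_n^\alpha D_{n,n-m}$ is a fixed continuous function of $\rho_{n-m+1},\dots,\rho_n$.

By (3.7) with $\chi(\xi)=(i\xi)^\alpha$,
$$\operatorname{Re}\delta(e^{-i\theta})=\cos(\alpha\pi/2)\sum_{\xi\in\theta+2\pi\mathbb Z}|\xi|^\alpha b(\xi)b(\xi)^* .$$
By (3.6), this is positive definite when $e^{-i\theta}\ne1$. The Poisson integral then shows that $\operatorname{Re}\delta(\zeta)$ is positive definite in the open disc. Moreover, $\delta(1)=0\oplus\delta'$ with $\operatorname{Re}\delta'$ positive definite. This proves the root condition for every $\varphi<\pi/2$. It also proves (H3), since $\tau_n^\alpha D_{nn}=\delta(0)$. Theorem 3 now gives the stability and maximal regularity statements.

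**A left approximate inverse.** To obtain order $p+1$, rather than $p+1-\alpha$, we apply $P$ on the left. If $\Theta\in V$ takes values in the domain of $A$, then $PA\Theta=AP\Theta=\Theta-Q\Theta$. Since $F=E*K$,
$$P(D+A)\Theta=(1+R')\Theta,\qquad R'\Theta=(PD-Q)\Theta=-\Pi\big(E*(1-\Pi)\partial^\alpha\Theta\big).$$

Let $h$ vanish outside $I_j$. Apply Lemma 4(3) with $H=K$ on each $I_i$. Then apply Lemma 4(1), with its gain, to $H=E$ and $1_{I_i}(1-\Pi)\partial^\alpha h$. Using (M), we obtain
$$\begin{aligned}|E*(1-\Pi)\partial^\alpha h|_n&\lesssim|h|_{BV}\sum_{i=j}^n\Big(\frac{\tau_i}{d_{ni}}\Big)^{s+1-\alpha}\Big(\frac{\tau_i}{d_{ij}}\Big)^{s+\alpha}\frac{\tau_j}{d_{ij}}\\&\lesssim|h|_{BV}\sum_{i=j}^n\langle n-i\rangle^{-(s+1-\alpha)}\langle i-j\rangle^{-(s+1+\alpha)}\lesssim\langle n-j\rangle^{-s-2\sigma}|h|_{BV}.\end{aligned} \tag{5.1}$$
So $R'$ satisfies (3.3) with $\mathsf T_{nj}=C\langle n-j\rangle^{-s-\sigma}$.

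Lemmas 7–9 hold for $R'$ with the same proofs. Indeed, (5.1) supplies (3.8). The only other change is that the factors $D$ and $P$, and likewise $\delta$ and $\hat P$, appear in the opposite order. This affects neither the determinants nor the norm estimates.

Apply Lemma 9 with $q=\infty$ and $\omega_n=\langle n-l\rangle^{-s-\sigma}$. Since $s+\sigma>1$, we have $\mathsf T^2\lesssim\mathsf T$, so $\mathsf T$ is bounded on this space. The weights have $O(1/\varepsilon)$ exceptional indices. Therefore
$$\|((1+R')^{-1})_{nl}\|\lesssim\langle n-l\rangle^{-s-\sigma}. \tag{5.2}$$

**The error.** Put $\Theta=U-\Pi u$, $\eta=u-\Pi u$ and $\epsilon_j=|\eta1_{I_j}|_{BV}$. Since $A$ is closed and $Au\in L^1$, we have $A\Pi u=\Pi Au$. Subtracting the projection of (1.1) from the scheme gives $(D+A)\Theta=\Pi\partial^\alpha\eta$. Hence
$$(1+R')\Theta=\Pi(F*d\eta)-\Pi\big(E*(1-\Pi)\partial^\alpha\eta\big).$$

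Decompose $\eta=\sum_j\eta1_{I_j}$. Each piece has zero projection. So Lemma 4(2), with its gain, bounds the first term on $I_n$ by $C\sum_j\langle n-j\rangle^{-s-1}\epsilon_j$. The second term is bounded by (5.1). With (5.2) and $\sup_{I_n}\|\eta\|\le\epsilon_n$, we conclude that
$$\sup_{I_n}\|u-U\|\lesssim\sum_{j\le n}\langle n-j\rangle^{-s-\sigma}\epsilon_j .$$

Standard polynomial approximation gives $\epsilon_1\lesssim\int_{I_1}\|u'\|$ and $\epsilon_j\lesssim\tau_j^{s-1}\int_{I_j}\|u^{(s)}\|$ for $j\ge2$. Thus $\epsilon_j\lesssim t_j^aj^{-s}$ for all $j$. Splitting the sum at $j=n/2$, we obtain
$$\sup_{I_n}\|u-U\|\lesssim t_n^a\big(n^{-s}+n^{-s-\sigma}(1+\log n)\big)\lesssim t_n^an^{-s}\simeq N^{-s}t_n^{a-s/r}.\qquad∎$$
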